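\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\act}{\triangleright}
\newcommand{\ract}{\triangleleft}
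\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\sVect}{\mathsf{sVect}}
\newcommand{\Bim}{\mathsf{Bimod}}
\newcommand{\Bimtr}{\mathsf{Bimod}^{\mathrm{tr}}}
\newcommand{\Bimp}{\mathsf{Bimod}^{\mathrm{tr}}_{\mathrm{perf}}}
\newcommand{\ld}[1]{{}^{\#}\!#1}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\newcommand{\IHom}{\underline{\mathsf{Hom}}}

\title{Traces on bimodule categories and the classification of\\ pivotal tricategories with duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pivotal tricategories with duals that can be formed from bimodule categories over finite tensor categories. Inner-product bimodule categories turn out not to be closed under the tensor product. We embed them in a pivotal tricategory of bimodule categories with traces, whose 1-morphisms need not be exact and whose objects need not be pivotal. We show that a bimodule category has duals at all levels if and only if it is a composite of separable and invertible ones. The bimodule categories of this kind that carry a trace form a pivotal tricategory with duals, and every full pivotal tricategory with duals of bimodule categories is obtained from it.
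\end{abstract}

\section{Introduction}

The defects of an oriented 3-dimensional topological field theory form a tricategory with duals and a pivotal structure \cite{CMS}. For theories built from finite tensor categories, the surface defects are expected to be bimodule categories. One would like to know which bimodule categories can occur and which additional data they must carry. This article answers the algebraic form of that question. We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic.

\paragraph{Inner-product bimodule categories}
Finite tensor categories are the objects of a tricategory $\Bim$, in which bimodule categories are composed by the relative tensor product $\Box$ \cite{Sch,DSS}. Schaumann defines an inner-product bimodule category over two pivotal categories by asking for coherent isomorphisms $\langle m,n\rangle\cong\langle n,m\rangle^{*}$ for both of its inner homs. The main theorem of his paper \cite[Thms.~1.3 and 5.13]{Sch} asserts that these form a pivotal tricategory with duals.

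An inner product forces a module category to be exact, and Gainutdinov and Laugwitz have observed that $\Box$ does not preserve exactness \cite{GL}. Inner products do not prevent this failure.

\begin{proposition}\label{prop:counter}
In every characteristic there are a pivotal finite tensor category $\cC$ and inner-product bimodule categories ${}_{\Vect}\cN_{\cC}$ and ${}_{\cC}\cM_{\Vect}$ such that $\cN\bx\cM$ admits no inner product.
\end{proposition}

Thus the theorem does not hold as stated. We find the hypothesis that it lacks, remove those that it does not need, and prove that the result is optimal.

\paragraph{Results}
The first result describes the largest sub-tricategory with duals of $\Bim$. Here we allow multitensor categories as objects.

\begin{theorem}\label{thm:perfect}
The following are equivalent for a finite $(\cD,\cC)$-bimodule category $\cM$.
\begin{enumerate}
\item[(a)] $\cM$ is a 1-morphism in a sub-tricategory with duals of $\Bim$.
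\item[(b)] The evaluation functors $\cM\bx\ld{\cM}\to\cD$ and $\cM^{\#}\bx\cM\to\cC$ are exact.
\item[(c)] $\cM\bx-$ preserves exactness of left module categories, and $-\bx\cM$ preserves exactness of right module categories.
\item[(d)] $\cM$ is exact over $\cD$ and over $\cC$, and the action functors $\cD\to\Fun_{|\cC}(\cM,\cM)$ and $\cC\to\Fun_{\cD|}(\cM,\cM)$ preserve projective objects.
\item[(e)] $\cM\simeq\cM_1\bx\cU\bx\cM_2$, where $\cU$ is an invertible bimodule category and $\cM_1,\cM_2$ are separable bimodule categories.
\end{enumerate}
\end{theorem}

Following \cite{GL}, we call such a bimodule category \emph{perfect}.

A \emph{twisted pivotal structure} on a tensor category is an invertible object $\beta$ with a monoidal isomorphism $\beta\otimes x\otimes\beta^{-1}\cong x^{**}$. Pivotal structures are the case $\beta=\unit$. We construct a Serre functor for every bimodule category whose projective objects are injective, and define a \emph{trace} to be a trivialization of this functor relative to twisted pivotal structures. A functor is \emph{adjointable} if all its iterated left and right adjoints exist.

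\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] Twisted pivotal finite tensor categories, bimodule categories with trace, adjointable bimodule functors and bimodule natural transformations form a pivotal tricategory $\Bimtr$. It contains all inner-product bimodule categories and all right exact bimodule functors between them.
\item[(2)] A 1-morphism of $\Bimtr$ has a dual in $\Bimtr$ if and only if it is perfect. The perfect 1-morphisms form a pivotal tricategory with duals $\Bimp$.
\item[(3)] Let $\cT$ be any full tricategory of bimodule categories with a pivotal structure. Then its objects carry twisted pivotal structures, unique up to isomorphism, and its 1-morphisms carry traces, which induce the pivotal structure of $\cT$. If $\cT$ has duals, all its 1-morphisms lie in $\Bimp$.
\end{enumerate}
\end{theorem}

Here ``full'' means that all right exact bimodule functors are 2-morphisms, see Definition~\ref{def:full}. Part (3) shows that neither the objects nor the 1-morphisms of $\Bimp$ can be enlarged. A trace corresponds to only one of Schaumann's two inner products. On a perfect bimodule category the other one then exists automatically. Finally, Theorem~\ref{thm:ribbon} shows that dualizing bimodule categories can be made a pivotal operation exactly when the Drinfeld centers are ribbon.

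\paragraph{Earlier work}
The notion of a pivotal tricategory, and the idea of obtaining the pivotal structure from inner products, are due to Schaumann \cite{Sch}. Inner products were recast in terms of relative Serre functors in \cite{FSS,ShSerre,FGJS}. Their compatibility with $\Box$ is discussed in \cite[Prop.~5.4, Rem.~5.5]{FGJS}, where Proposition~\ref{prop:counter} shows that an exactness hypothesis is also needed, and in \cite[Prop.~3.18]{CJ} for invertible bimodule categories. Related gluing results are proved in \cite{BW,ShMonad}. Working on projective objects only is the standard device of the theory of modified traces, see \cite{SS}. Shimizu showed that twisted pivotal structures classify the pivotal structures of the Drinfeld center \cite{ShPiv}. The name is taken from \cite{HSS}, which also gives twisted pivotal categories that have no pivotal structure.

For module categories over a braided category, the analogue of the equivalence of (a), (c) and (d) is due to Gainutdinov and Laugwitz \cite{GL}, who also outline the case $\cC=\cD$; see also \cite{DSZ}. They show that separable and invertible module categories are perfect. Our counterexamples are adapted from theirs. The factorization (e) is a converse to their result. Its proof uses the duality between surjective and injective tensor functors from \cite{EO}, and for fusion categories it is closely related to the description of Lagrangian algebras in \cite{DNO}. To our knowledge, the factorization for arbitrary finite tensor categories and Theorem~\ref{thm:main} are new.

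\paragraph{Structure of the article}
Section~\ref{sec:prelim} collects the results that we use. In Section~\ref{sec:traces} we construct $\Bimtr$ and prove Proposition~\ref{prop:counter}. Section~\ref{sec:duals} treats perfect bimodule categories and traces on their duals. Section~\ref{sec:class} contains the classification.

\section{Preliminaries on bimodule categories}\label{sec:prelim}

Tensor categories and module categories are finite, and functors are linear. A tensor category has a simple unit, while a multitensor category need not. Everything in this section holds for multitensor categories. We write $F^l$ and $F^r$ for the left and right adjoint of a functor, and choose duals so that $-\otimes x^*$ is right adjoint to $-\otimes x$. The categories of right exact left module, right module and bimodule functors are $\Fun_{\cD|}$, $\Fun_{|\cC}$ and $\Fun_{\cD|\cC}$. Adjoints of module functors are module functors. A category is \emph{self-injective} if its projective and injective objects coincide.

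\paragraph{Exact module categories}
For a left $\cD$-module category $\cM$ and $m\in\cM$, put $\iota_m=-\act m\colon\cD\to\cM$. The assignment $m\mapsto\iota_m$ is an equivalence $\cM\simeq\Fun_{\cD|}(\cD,\cM)$. The functor $\iota_m$ is exact. Its right adjoint is the usual inner hom $\IHom_{\cD}(m,-)$, and its left adjoint is the inner hom $\langle-,m\rangle$ of \cite{Sch}.

The module category $\cM$ is \emph{exact} if $P\act m$ is projective for every projective $P\in\cD$ and every $m$. The regular module category is exact. We use the following facts and their right-handed versions, see \cite[Sec.~3]{EO} and \cite[Secs.~7.6--7.12]{EGNO}. Let $\cM$ be exact.
\begin{itemize}
\item[(E1)] $\cM$ is self-injective, $\cM^{\mathrm{op}}$ is exact, and every module functor out of $\cM$ is exact. Moreover $\cM$ is a direct sum of indecomposable exact module categories. If $\cM$ is indecomposable and $m\neq0$, every object is a quotient of some $d\act m$.
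\item[(E2)] If every object is a quotient of some $d\act m$, then $\iota_m^r$ identifies $\cM$ with the category of right modules over the algebra $A=\IHom_{\cD}(m,m)$. The category $\Fun_{\cD|}(\cM,\cM)$ is then that of $A$-bimodules.
\item[(E3)] $\cG=\Fun_{\cD|}(\cM,\cM)$ is a multitensor category, with simple unit if $\cM$ is indecomposable. For exact $\cY$, the category $\Fun_{\cD|}(\cM,\cY)$ is exact over $\cG$, and so is $\cM$. The action functor from $\cD$ to the $\cG$-module endofunctors of $\cM$ is essentially surjective. If no nonzero object of $\cD$ acts by zero, it is an equivalence, and $\cM$ is an invertible bimodule category between $\cD$ and $\cG$.
\end{itemize}
A bimodule category is a module category over $\cD\boxtimes\cC^{\rev}$. It is exact as such if it is exact over $\cD$ or over $\cC$.

\begin{lemma}\label{lem:criterion}
A left $\cD$-module category $\cY$ is exact if all the functors $\iota_y^l\colon\cY\to\cD$ are exact.
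\end{lemma}
\begin{proof}
The hypothesis implies that $\iota_y$ preserves injective objects. So $P\act y$ is injective for every projective $P$. This says that $\cY^{\mathrm{op}}$ is exact, and (E1) applies.
\end{proof}

\paragraph{The tensor product and the duals}
We recall from \cite{DSSbal,DSS} and \cite[Secs.~3, 4]{Sch} that $\cM\bx\cN$ is universal for balanced functors on $\cM\times\cN$ that are right exact in each variable. Each of its objects is a quotient of some $m\bx n$. The product $\Box$ is the composition of a tricategory $\Bim$ whose 2-morphisms are the right exact bimodule functors.

A $(\cD,\cC)$-bimodule category $\cM$ has the two duals $\cM^{\#}=\Fun_{|\cC}(\cM,\cC)$ and $\ld{\cM}=\Fun_{\cD|}(\cM,\cD)$. Both have the underlying category $\cM^{\mathrm{op}}$, and they differ by twisting the actions with double dual functors. One has $\ld{(\cM^{\#})}\simeq\cM\simeq(\ld{\cM})^{\#}$ and
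\begin{equation}\label{eq:fun}
\ld{\cM}\bx\cY\simeq\Fun_{\cD|}(\cM,\cY),\qquad \cX\bx\cM^{\#}\simeq\Fun_{|\cC}(\cM,\cX).
\end{equation}
The evaluations are those in Theorem~\ref{thm:perfect}(b). The coevaluations are the action functors
\begin{equation}\label{eq:coev}
\lambda\colon\cD\to\cM\bx\cM^{\#}\simeq\Fun_{|\cC}(\cM,\cM),\qquad
\rho\colon\cC\to\ld{\cM}\bx\cM\simeq\Fun_{\cD|}(\cM,\cM).
\end{equation}
They satisfy the snake identities up to isomorphism.

\paragraph{Adjointable functors}
An adjointable functor is exact and preserves projective and injective objects. Since 2-functors preserve adjunctions, $F\bx G$ is adjointable if $F$ and $G$ are. By (E1), every module functor between exact module categories is adjointable.

\begin{lemma}\label{lem:adj}
\begin{enumerate}
\item[(1)] An exact functor between self-injective categories that preserves projective objects is adjointable. In particular, $\iota_p$ is adjointable if $p$ is a projective object of a self-injective module category.
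\item[(2)] If $\cM_{\cC}$ and ${}_{\cC}\cN$ are self-injective, then so is $\cM\bx\cN$. The object $p\bx q$ is projective if $p$ and $q$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such a functor $F$ also preserves injective objects, so $F^l$ and $F^r$ are exact. As $F$ is exact, $F^l$ preserves projective objects and $F^r$ preserves injective objects. Hence both adjoints satisfy the hypothesis again. For $\iota_p$, note that $d\act p$ is projective for every $d$.

(2) The functor $-\bx q=\cM\bx\iota_q\colon\cM\to\cM\bx\cN$ is adjointable, so $p\bx q$ is projective and injective. Every object is a quotient of an object of this form, so all projective objects are injective. The converse follows by counting indecomposables.
\end{proof}

A linear functor on the projective objects of $\cM$ has an essentially unique right exact extension to $\cM$, and natural transformations extend uniquely. The same holds in two variables. The actions preserve projective objects, so module and balancing constraints may also be defined, and their axioms checked, on projective objects.

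\paragraph{Pivotal tricategories}
In a 2-category with adjoints, $F\mapsto F^{rr}$ is a 2-functor. A \emph{pivotal structure} is a family of isomorphisms $a_F\colon F\to F^{rr}$, natural in $F$ and compatible with composition and identities. (It is equivalent to use $F^{ll}$, as in \cite{Sch}.)

For any 2-functor $\Phi$, uniqueness of adjoints gives isomorphisms $\Phi(F)^{rr}\cong\Phi(F^{rr})$. They are natural in $F$ and compatible with composition of 1-morphisms, with composition of 2-functors and with equivalences of 2-functors. The 2-functor is \emph{pivotal} if they identify $a_{\Phi(F)}$ with $\Phi(a_F)$. For the 2-functor $\Box$ of two variables we denote them by
\[
\xi_{F,G}\colon(F\bx G)^{rr}\longrightarrow F^{rr}\bx G^{rr}.
\]

We use the terminology of \cite[Defs.~4.3 and 4.5]{Sch}. A tricategory \emph{has duals} if its 2-morphisms have both adjoints and its 1-morphisms have both duals, with the snake identities holding up to isomorphism. It is \emph{pivotal} if its 2-morphisms have adjoints, its hom 2-categories are pivotal, and all the 2-functors $\cM\bx-$ and $-\bx\cM$ are pivotal. If all 2-morphisms have both adjoints, a dual on one side is also a dual on the other, because one can take adjoints of the evaluation and coevaluation \cite[Prop.~4.4]{Sch}.

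\section{Bimodule categories with traces as a pivotal tricategory}\label{sec:traces}

In this section the objects are tensor categories.

\subsection{Serre functors without exactness}

A \emph{twisted bimodule functor} is a right exact functor $S$ with coherent isomorphisms
\[
S(d\act m\ract c)\cong d^{**}\act S(m)\ract c^{**}.
\]
If $S$ and $S'$ are twisted bimodule endofunctors of $\cM$ and $\cN$, then $(m,n)\mapsto Sm\bx S'n$ is balanced. It defines a twisted bimodule endofunctor $S\bx S'$ of $\cM\bx\cN$.

\begin{proposition}\label{prop:serre}
Every self-injective bimodule category $\cM$ has a twisted bimodule autoequivalence $S_{\cM}$. For adjointable bimodule functors $F\colon\cM\to\cM'$, and for composable $\cM$ and $\cN$, there are isomorphisms of twisted bimodule functors
\[
\sigma_F\colon F^{rr}S_{\cM}\to S_{\cM'}F,\qquad \kappa\colon S_{\cM}\bx S_{\cN}\to S_{\cM\bx\cN}
\]
with the following properties.
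\begin{enumerate}
\item[(1)] $\sigma_F$ is natural in $F$, $\sigma_{\id}=\id$, and $\sigma_{F'F}=(\sigma_{F'}F)\circ(F'^{\,rr}\sigma_F)$.
\item[(2)] $\kappa$ and $\xi_{F,G}$ identify $\sigma_{F\bx G}$ with $\sigma_F\bx\sigma_G$.
\item[(3)] For the unit bimodule category, $S_{\cC}=(-)^{**}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For projective $p\in\cM$, Lemma~\ref{lem:adj} allows us to define $Sp=\iota_p^{rr}(\unit)$, so that $\iota_p^{rr}\cong\iota_{Sp}$. Let $S_{\cM}$ be the right exact extension. On a tensor category, $\iota_x=-\otimes x$ and $\iota_x^{rr}\cong\iota_{x^{**}}$, compatibly with tensor products. This gives (3).

Identify $\cM\bx\cC$ with $\cM$. For $c\in\cC$ and projective $q\in\cN$, consider the left $\cD$-module functors
\[
R_c=-\ract c=\cM\bx\iota_c,\qquad K_q=-\bx q=\cM\bx\iota_q .
\]
Then $\xi$ gives $R_c^{rr}\cong R_{c^{**}}$ and $K_q^{rr}\cong K_{Sq}$. The right module constraint $FR_c\cong R_cF$ of a bimodule functor is the interchange isomorphism of $F\bx\iota_c$. Since $\xi$ is natural and compatible with composition, the double adjoint of this constraint is the constraint of $F^{rr}$ at $c^{**}$.

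There are evident isomorphisms of left $\cD$-module functors
\begin{equation}\label{eq:four}
\iota_{d\act p}\cong\iota_p\iota_d,\qquad
\iota_{p\ract c}\cong R_c\iota_p,\qquad
\iota_{Fp}\cong F\iota_p,\qquad
\iota_{p\bx q}\cong K_q\iota_p .
\end{equation}
Applying $(-)^{rr}$ and evaluating at $\unit$ gives natural isomorphisms
\begin{gather*}
S(d\act p)\cong d^{**}\act Sp,\qquad S(p\ract c)\cong Sp\ract c^{**},\\
S(Fp)\cong F^{rr}Sp,\qquad S(p\bx q)\cong Sp\bx Sq .
\end{gather*}
These define the two constraints of $S_{\cM}$, and $\sigma_F$ and $\kappa$. Each required identity is the image under the 2-functor $(-)^{rr}$ of a commutative diagram made from \eqref{eq:four}. The diagrams are the following.
\begin{itemize}
\item The left, right and mixed axioms for the constraints of $S_{\cM}$ come from the two ways of contracting $\iota_p\iota_d\iota_{d'}$, $R_{c'}R_c\iota_p$ and $R_c\iota_p\iota_d$.
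\item That $\sigma_F$ respects the constraints comes from $F\iota_p\iota_d$ and from $FR_c\iota_p\cong R_cF\iota_p$. Property (1) comes from the naturality of \eqref{eq:four} and from $F'F\iota_p$.
\item That $\kappa$ is balanced comes from $K_qR_c\iota_p\cong K_{c\act q}\iota_p$. Here $K_qR_c\cong K_{c\act q}$ is the image under $\cM\bx-$ of $\iota_q\iota_c\cong\iota_{c\act q}$. So $\xi$ identifies its double adjoint with the image of the left constraint of $S_{\cN}$.
\item That $\kappa$ respects the left constraints comes from $K_q\iota_p\iota_d$. For the right constraints, apply $\cM\bx-$ in the same way to $R_e\iota_q\cong\iota_{q\ract e}$.
\item Property (2) comes from $(F\bx G)K_q\iota_p\cong K_{Gq}F\iota_p$. Here $(F\bx G)K_q\cong K_{Gq}F$ is the image under $\Box$ of $(F,G)\circ(\id,\iota_q)\cong(\id,\iota_{Gq})\circ(F,\id)$. So $\xi$ identifies its double adjoint with the image of $(F^{rr},G^{rr})\circ(\id,\iota_{Sq})\cong(\id,\iota_{SGq})\circ(F^{rr},\id)$, which is given by $\sigma_G$.
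\end{itemize}
All of these structures and identities extend from projective objects to all objects. Being balanced, $\kappa$ descends to $\cM\bx\cN$.

It remains to show that $S_{\cM}$ is an equivalence. Let $Q\to\unit$ be a projective cover in $\cD$. A projective object $p$ is a direct summand of $Q\act p$. So $Sp$ is a direct summand of $S(Q\act p)\cong\iota_p^{rr}(Q^{**})$, which is projective. In the same way $\iota_p^{ll}(\unit)$ is projective. The two constructions are mutually inverse on projective objects, and hence so are their extensions.
\end{proof}

If $\cM$ is exact over $\cD$, then $m\mapsto\iota_m^{rr}(\unit)$ is an autoequivalence defined on all objects. It therefore equals $S_{\cM}$, and it is the relative Serre functor of \cite{FSS}. For $\cD=\Vect$, the functor $S_{\cM}$ is the Nakayama functor.

\subsection{Traces and the pivotal structure}

\begin{definition}
A \emph{twisted pivotal structure} on $\cC$ is an invertible object $\beta$ with natural isomorphisms $j_x\colon\beta\otimes x\to x^{**}\otimes\beta$ such that $j_{x\otimes y}=(1\otimes j_y)\circ(j_x\otimes1)$. An isomorphism of twisted pivotal structures is an isomorphism $\beta\to\beta'$ that intertwines $j$ and $j'$.
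\end{definition}

Let $\cD$ and $\cC$ be twisted pivotal. On a $(\cD,\cC)$-bimodule category put
\[
B_{\cM}(m)=\beta_{\cD}\act m\ract\beta_{\cC}^{-1}.
\]
This is a twisted bimodule autoequivalence. Its left constraint is $j_d$. Its right constraint is the isomorphism $c\otimes\beta_{\cC}^{-1}\to\beta_{\cC}^{-1}\otimes c^{**}$ obtained by tensoring $j_c$ with $\beta_{\cC}^{-1}$ on both sides.

The constraints of a bimodule functor $F$ give an isomorphism $b_F\colon FB_{\cM}\to B_{\cM'}F$. It respects the twisted constraints, because the constraints of $F$ are natural and multiplicative. Cancelling $\beta_{\cC}^{-1}\otimes\beta_{\cC}$ gives an isomorphism
\[
\kappa'\colon B_{\cM}\bx B_{\cN}\to B_{\cM\bx\cN}.
\]
It is well defined because the balancing of $B_{\cM}\bx B_{\cN}$ applies $j_c$ and then $j_c^{-1}$. The isomorphisms $b$ and $\kappa'$ satisfy the analogues of (1) and (2) in Proposition~\ref{prop:serre}, with $F$ in place of $F^{rr}$. This again follows from the naturality and multiplicativity of module constraints.

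\begin{definition}
A \emph{bimodule category with trace} is a self-injective bimodule category $\cM$ with an isomorphism $\theta_{\cM}\colon B_{\cM}\to S_{\cM}$ of twisted bimodule functors.
\end{definition}

Let $F\colon\cM\to\cM'$ be an adjointable bimodule functor between bimodule categories with traces. Since $S_{\cM}$ is a twisted bimodule equivalence, there is a unique bimodule natural isomorphism $a_F\colon F\to F^{rr}$ with
\begin{equation}\label{eq:pivotal}
\sigma_F\circ(a_FS_{\cM})\circ(F\theta_{\cM})=(\theta_{\cM'}F)\circ b_F .
\end{equation}
We say that $a$ is \emph{induced} by the traces.

\begin{theorem}\label{thm:pivotal}
Twisted pivotal finite tensor categories, bimodule categories with trace, adjointable bimodule functors and bimodule natural transformations form a tricategory $\Bimtr$. Formula \eqref{eq:pivotal} defines a pivotal structure on it.
\end{theorem}
\begin{proof}
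On the unit bimodule category, $j$ defines an isomorphism $\beta\otimes x\otimes\beta^{-1}\to x^{**}$. It is a trace because $j$ is multiplicative. By Lemma~\ref{lem:adj}, $\cM\bx\cN$ is self-injective, and we give it the trace
\begin{equation}\label{eq:comptrace}
\theta_{\cM\bx\cN}=\kappa\circ(\theta_{\cM}\bx\theta_{\cN})\circ\kappa'^{\,-1}.
\end{equation}
Adjointable functors include all equivalences and are closed under composition, under $\Box$ and under taking adjoints. The 2-morphisms are not required to preserve traces. So all coherence cells and axioms are inherited from $\Bim$, and all 2-morphisms have adjoints.

Both $\sigma$ and $b$ are natural and compatible with composition and identities. By the uniqueness in \eqref{eq:pivotal}, the same holds for $a$. Thus the hom 2-categories are pivotal.

Now take the $\Box$-product of the equations \eqref{eq:pivotal} for $F$ and for $G$. By Proposition~\ref{prop:serre}(2), its analogue for $b$, and \eqref{eq:comptrace}, the result is equation \eqref{eq:pivotal} for $F\bx G$, with $\xi_{F,G}^{-1}\circ(a_F\bx a_G)$ in the place of $a_{F\bx G}$. Hence
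\[
\xi_{F,G}\circ a_{F\bx G}=a_F\bx a_G .
\]
Taking $F$ or $G$ to be an identity shows that $\cM\bx-$ and $-\bx\cN$ are pivotal.
\end{proof}

\subsection{Comparison with inner products}

Let $\cD$ and $\cC$ be pivotal, so that $B_{\cM}$ is the identity functor with constraints given by the pivotal structures. An inner-product bimodule category is exact on both sides \cite[Rem.~5.3]{Sch}.

For such exact categories, inner products are traces, as in \cite[Rem.~5.3]{Sch} and \cite{ShSerre,FGJS}. Indeed, $\langle-,n\rangle=\iota_n^l$ and $\langle n,-\rangle^*\cong\iota_n^r$. So an isomorphism $\langle m,n\rangle\cong\langle n,m\rangle^*$ that is natural and $\cD$-linear in $m$ is an isomorphism $\iota_n^l\cong\iota_n^r$. Taking right adjoints turns it into an isomorphism $n\cong S_{\cM}(n)$. The remaining axioms, $\cD$-linearity in $n$ and $\cC$-balancedness, express compatibility with the first two isomorphisms in \eqref{eq:four}.

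Thus the $\cD$-valued inner product is a trace on $\cM$. The $\cC$-valued inner hom of $\cM$ is that of the left module category $\cM^{\#}$ \cite[Lemma~4.14]{Sch}, so the $\cC$-valued inner product is a trace on $\cM^{\#}$. By (E1), all right exact bimodule functors between inner-product bimodule categories are adjointable. This completes the proof of Theorem~\ref{thm:main}(1).

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
We choose a pivotal category $\cC$ and a semisimple left $\cC$-module category $\cM$, regarded as a $(\cC,\Vect)$-bimodule category. Its two Serre functors, one relative to $\cC$ and one relative to $\Vect$, become invertible objects of $\cG=\Fun_{\cC|}(\cM,\cM)$ by means of the pivotal structure. To give $\cM$ both inner products, it suffices to show that these objects are trivial.

In characteristic $p>0$, let $\cC$ be the category of $\mathbb{Z}/p$-graded vector spaces, and let $\cM=\Vect$. Then $\cG$ is the category of representations of $\mathbb{Z}/p$. It is not semisimple, and its only invertible object is the unit.

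In characteristic zero, let $\Lambda$ be the exterior Hopf superalgebra on a 2-dimensional odd space $V$ of primitive elements. Let $\cC$ be the category of finite-dimensional $\Lambda$-supermodules. It is symmetric, hence pivotal. Let $\cM=\sVect$, with the action through the forgetful functor. A module endofunctor of $\cM$ has the form $-\otimes W$, and its module constraint is a $\Lambda$-supercomodule structure on $W$. The algebra $\Lambda^*$ is local of dimension 4. So $\cG$ is not semisimple, and its invertible objects are the identity and the parity shift.

It therefore suffices to see that both Serre functors fix the even line $\Bbbk$. This is clear for the Nakayama functor of a semisimple category. For the other one, $\iota_{\Bbbk}$ is the forgetful functor and $\iota_{\Bbbk}^r(\Bbbk)=\Lambda^*$. Hence
\[
\Hom_{\cM}(\Bbbk,S_{\cM}\Bbbk)\cong\Hom_{\cC}(\Lambda^*,\unit).
\]
This space is nonzero, because the socle $\Lambda^2V$ of $\Lambda$ is even.

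In both cases $\cM$ is an inner-product bimodule category, and so is $\cN=\ld{\cM}$ \cite[Ex.~5.4]{Sch}. But $\cN\bx\cM\simeq\cG$ is not semisimple. It is therefore not exact over $\Vect$ and has no inner product.
\end{proof}

\begin{remark}
The proof of \cite[Prop.~5.6]{Sch} constructs the required isomorphism on objects $m\bx n$ and then invokes the universal property of $\Box$. That property applies to right exact functors, and the dual of the inner hom of $\cM\bx\cN$ need not be right exact. Theorem~\ref{thm:pivotal} shows that the structure survives on projective objects.
\end{remark}

\section{The largest tricategory with duals}\label{sec:duals}

In the first two subsections $\cD$ and $\cC$ may be multitensor categories. For a $(\cD,\cC)$-bimodule category $\cM$ we put
\[
\cF=\Fun_{|\cC}(\cM,\cM),\qquad \cG=\Fun_{\cD|}(\cM,\cM).
\]
We give $\cG$ the reversed composition as its tensor product, so that both functors in \eqref{eq:coev} are monoidal.

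\subsection{Perfect bimodule categories}

\begin{proposition}\label{prop:abcd}
Conditions (a)--(d) of Theorem~\ref{thm:perfect} are equivalent. The bimodule categories that satisfy them, with all right exact bimodule functors, form a tricategory with duals.
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Duals are unique up to equivalence, so the evaluations have left adjoints.

(b)$\Rightarrow$(c). Let $\cN$ be an exact left $\cC$-module category and $F\colon\cM\bx\cN\to\cD$ a right exact module functor. By duality, $F\cong\ev\circ(\cM\bx G)$ for a right exact module functor $G\colon\cN\to\ld{\cM}$. By (E1), $G$ has a left adjoint. Then so does $\cM\bx G$, and $F$ is exact. By Lemma~\ref{lem:criterion}, $\cM\bx\cN$ is exact. The other half is symmetric.

(c)$\Rightarrow$(d). Applying (c) to the regular module categories shows that $\cM$ is exact on both sides. So $\cM^{\#}$ is exact over $\cC$, and $\cF\simeq\cM\bx\cM^{\#}$ is exact over $\cD$. Thus $\lambda(P)=P\act\id_{\cM}$ is projective for projective $P$. The argument for $\rho$ is symmetric.

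Next we show that if $\cM$ satisfies (d), then its duals satisfy (c). For exact $\cY$, the category $\ld{\cM}\bx\cY$ is exact over $\cG$ by \eqref{eq:fun} and (E3). As $\rho$ preserves projective objects, it is exact over $\cC$. Likewise $\cX\bx\cM^{\#}$ is exact over $\cD$ for exact $\cX$. The two duals differ by twisting with tensor autoequivalences, which preserves exactness. So each of them satisfies both halves of (c).

(d)$\Rightarrow$(c). By what we have shown, $\cM^{\#}$ satisfies (c) and hence (d). So its dual $\cM$ satisfies (c).

(c)$\Rightarrow$(a). The class defined by (c) contains the units and is closed under $\Box$. We have seen that it is closed under duals. Its members are exact, so all right exact bimodule functors between them are adjointable.
\end{proof}

\subsection{The factorization}

A module category is \emph{separable} if it is the category of modules over an algebra whose multiplication has a bimodule section. A bimodule category is separable if it is separable on each side.

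\begin{lemma}\label{lem:blocks}
Let $\lambda\colon\cD\to\cF$ be an exact monoidal functor between multitensor categories that preserves projective objects. Let $\cE\subset\cF$ be the full subcategory of subquotients of the objects $\lambda(d)$. Then $\cE$ is a multitensor subcategory, and $\cF=\cE\oplus\cE^{\perp}$ as $\cE$-bimodule categories. Every object of $\cE$ is a quotient of some $\lambda(d)$.
\end{lemma}
\begin{proof}
The category $\cE$ is closed under subquotients, sums, tensor products and duals. Let $Q\to\unit$ be a projective cover in $\cD$, and let $X$ be a subquotient of $\lambda(d)$. The object $\lambda(Q)\otimes X$ is projective and injective in $\cF$. It is a subquotient of $\lambda(Q\otimes d)$, hence a direct summand of it, and it maps onto $X$. This proves the last claim.

Dually, $X$ embeds in the injective object $\lambda(Q^*)\otimes X$. So $\cE$ contains the projective cover and the injective hull in $\cF$ of each of its objects, and is therefore a sum of blocks of $\cF$. Let $\cE^{\perp}$ be the sum of the other blocks. For $X,X'\in\cE$ and $Y\in\cE^{\perp}$ we have $\Hom(Y\otimes X,X')\cong\Hom(Y,X'\otimes X^*)=0$. Thus $Y\otimes X\in\cE^{\perp}$, and similarly $X\otimes Y\in\cE^{\perp}$.
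\end{proof}

Let $\cM$ be perfect. Let $\cE\subset\cF$ and $\cH\subset\cG$ be the subcategories that Lemma~\ref{lem:blocks} attaches to $\lambda$ and $\rho$.

\begin{lemma}\label{lem:invertible}
$\cM$ is an invertible $(\cE,\cH)$-bimodule category.
\end{lemma}
\begin{proof}
The category $\cM$ is exact over $\cF$, hence over $\cE$, and no nonzero object of $\cE$ acts by zero. By (E3), it suffices to show that restriction along $\lambda$ identifies $\Fun_{\cE|}(\cM,\cM)$ with $\cH$.

Every object of $\cE$ is a quotient of some $\lambda(d)$. So a $\cD$-module transformation between $\cE$-module functors is an $\cE$-module transformation, and restriction is fully faithful. Its essential image is closed under cokernels and contains each $\rho(c)$. By Lemma~\ref{lem:blocks}, every object of $\cH$ is the cokernel of a morphism $\rho(c)\to\rho(c')$. So the image contains $\cH$.

Conversely, let $G$ be an $\cE$-module endofunctor and $m$ a projective generator of $\cM$. The counit $\IHom_{\cE}(m,-)\act m\to\id_{\cM}$ is an epimorphism, so $G$ is a quotient of $\IHom_{\cE}(m,-)\act G(m)$. Now $\IHom_{\cE}$ is the $\cE$-component of $\IHom_{\cF}$. So the last functor is a direct summand, as an $\cE$-module functor, of $\IHom_{\cF}(m,-)\act G(m)$. This is an $\cF$-module endofunctor, hence of the form $\rho(c)$ by (E3). Thus $G$ restricts to an object of $\cH$.
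\end{proof}

Write $\pi\colon\cD\to\cE$ for $\lambda$ with its target restricted. It is an adjointable $\cD$-bimodule functor.

\begin{lemma}\label{lem:split}
The counit $\varepsilon\colon\pi\pi^r\to\id_{\cE}$ has a section as a transformation of $\cD$-bimodule functors.
\end{lemma}
\begin{proof}
Let $\cW=\Fun_{\cD|}(\cE,\cE)$, and let $J\colon\cE\to\cW$ be the functor $e\mapsto-\otimes e$. This is the coevaluation of the $(\cD,\cE)$-bimodule category $\cE$.

Write $\cU$ for the invertible bimodule category of Lemma~\ref{lem:invertible}. As a $(\cD,\cH)$-bimodule category, $\cM$ is $\cE\bx\cU$, and its coevaluation is the inclusion $\cH\to\cG$. The coevaluation of a composite is the composite of the coevaluations, and that of $\cU$ is an equivalence. Hence $\cH\to\cG$ is equivalent to $\ld{\cU}\bx J\bx\cU$. Conjugation by $\cU$ is a biequivalence from $\cE$-bimodule categories to $\cH$-bimodule categories. By Lemma~\ref{lem:blocks}, $\cH\to\cG$ is the inclusion of a direct summand. Therefore so is $J$. That is, $J$ is fully faithful and
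\begin{equation}\label{eq:W}
\cW=J(\cE)\oplus\cW^{\perp}
\end{equation}
as $\cE$-bimodule categories.

For $e\in\cE$, adjunction gives
\[
\Hom_{\cW}(\pi\pi^r,Je)\cong\Hom_{\Fun_{\cD|}(\cD,\cE)}(\pi,(Je)\pi)\cong\Hom_{\cE}(\unit,e).
\]
For $f\colon\unit\to e$, this bijection sends $(Jf)\circ\varepsilon$ to $f$. So precomposition with $\varepsilon$ is a bijection $\Hom_{\cW}(J\unit,Je)\to\Hom_{\cW}(\pi\pi^r,Je)$. By the Yoneda lemma, $\varepsilon$ restricts to an isomorphism from the $J(\cE)$-component of $\pi\pi^r$ onto $J\unit=\id_{\cE}$.

The right module constraint of $\pi\pi^r$ at $d$ is an isomorphism $\pi\pi^r\circ J(\pi d)\cong J(\pi d)\circ\pi\pi^r$ in $\cW$. Composition with $J(\pi d)$ on either side preserves \eqref{eq:W}. Hence the $J(\cE)$-component of $\pi\pi^r$ is a $\cD$-bimodule subfunctor. The inverse of the restriction of $\varepsilon$ to it is the required section.
\end{proof}

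\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Proposition~\ref{prop:abcd}, only (e) remains. If $\cM$ is perfect, Lemma~\ref{lem:invertible} gives
\[
\cM\simeq{}_{\cD}\cE_{\cE}\bx\cU\bx{}_{\cH}\cH_{\cC}.
\]
The left $\cD$-module category $\cE$ is exact, and every object is a quotient of some $d\act\unit$. By (E2), it is the category of modules over $A=\pi^r(\unit)$. Under the identification of $\cW$ with the category of $A$-bimodules, $\varepsilon$ is the multiplication $A\otimes A\to A$. So $A$ is separable by Lemma~\ref{lem:split}. As a right module category over itself, $\cE$ is separable by means of the unit algebra. Thus ${}_{\cD}\cE_{\cE}$ is separable, and by symmetry so is ${}_{\cH}\cH_{\cC}$.

For the converse, (c) is preserved by $\Box$ and invertible bimodule categories satisfy (b). It remains to see that a separable bimodule category $\cM$ satisfies (d). Let $\cM$ be the category of modules over a separable algebra $A\in\cD$. Every $A$-module is a direct summand of the module induced from its underlying object, so $\cM$ is exact over $\cD$. By symmetry it is exact over $\cC$. For projective $P\in\cC$, the $A$-bimodule corresponding to $\rho(P)$ is $A\ract P$, which is therefore projective as a right $A$-module. It is a direct summand of the induced bimodule $A\otimes(A\ract P)$, hence projective as a bimodule. The argument for $\lambda$ is symmetric.
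\end{proof}

\subsection{Traces on the dual categories}

We return to tensor categories. The factorization has the following consequence. In the language of \cite{JY}, it says that the action functor is $\otimes$-Frobenius.

\begin{proposition}\label{prop:frobenius}
If $\cM$ is perfect and indecomposable as a bimodule category, then $\lambda^l\cong\lambda^r$ as $\cD$-bimodule functors.
\end{proposition}
\begin{proof}
By duality, $\Fun_{\cD|\cD}(\cD,\cF)\simeq\Fun_{\cD|\cC}(\cM,\cM)$, and $\lambda$ corresponds to $\id_{\cM}$. So $\lambda$ is simple by (E3). All bimodule functors between $\cD$ and $\cF$ are adjointable, so taking adjoints is an anti-equivalence. Hence $\lambda^l$ and $\lambda^r$ are simple.

They are the composites of $\pi^l$ and $\pi^r$ with the projection $\cF\to\cE$. The section of Lemma~\ref{lem:split} is a nonzero element of $\Hom(\id_{\cE},\pi\pi^r)\cong\Hom(\pi^l,\pi^r)$. Schur's lemma finishes the proof.
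\end{proof}

\begin{proposition}\label{prop:dualtrace}
If a perfect bimodule category $\cM$ over twisted pivotal categories has a trace, then so does $\cM^{\#}$.
\end{proposition}
\begin{proof}
A trace restricts to direct summands, so we may assume that $\cM$ is indecomposable. For a self-injective bimodule category $\cN$, put $\Sigma_{\cN}=B_{\cN}^{-1}S_{\cN}$. This is an ordinary bimodule autoequivalence, and $\cN$ has a trace if and only if $\Sigma_{\cN}\cong\id$. In particular $\Sigma_{\cD}$ and $\Sigma_{\cM}$ are trivial.

Proposition~\ref{prop:frobenius} gives $\lambda\cong\lambda^{rr}$ for $\lambda\colon\cD\to\cM\bx\cM^{\#}$. Using first $\sigma$ and $b$, and then $\kappa$ and $\kappa'$, we obtain
\[
\lambda\cong\lambda^{rr}\,\Sigma_{\cD}\cong\Sigma_{\cM\bx\cM^{\#}}\,\lambda\cong(\Sigma_{\cM}\bx\Sigma_{\cM^{\#}})\,\lambda\cong(\cM\bx\Sigma_{\cM^{\#}})\,\lambda .
\]
Since $\lambda$ is a coevaluation, $G\mapsto(\cM\bx G)\lambda$ is injective on isomorphism classes of bimodule endofunctors of $\cM^{\#}$. Hence $\Sigma_{\cM^{\#}}\cong\id$.
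\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $\cM$ has a dual in $\Bimtr$, then it has both duals there. Both evaluations are adjointable, so $\cM$ satisfies (b).

Conversely, the perfect 1-morphisms contain the units and are closed under $\Box$. They therefore form a pivotal sub-tricategory $\Bimp$, in which all right exact bimodule functors are 2-morphisms. If $\cM$ lies in it, then $\cM^{\#}$ is perfect by Proposition~\ref{prop:abcd} and has a trace by Proposition~\ref{prop:dualtrace}. So it is a dual of $\cM$ in $\Bimp$.
\end{proof}

\begin{corollary}
Over pivotal finite tensor categories, a perfect bimodule category with one inner product also admits the other. The perfect inner-product bimodule categories form a pivotal tricategory with duals. They include all separable and all invertible inner-product bimodule categories, and all those over fusion categories in characteristic zero.
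\end{corollary}
\begin{proof}
Only the last case needs comment. There $\cM$ is semisimple, and so are $\cF$ and $\cG$ by \cite[Thm.~2.18]{ENO}. Hence (d) holds.
\end{proof}

\section{The classification of pivotal structures}\label{sec:class}

\subsection{Recovering the traces}

In this subsection, ``exact'' means exact over $\cD\boxtimes\cC^{\rev}$. We write $\cZ(\cD)=\Fun_{\cD|\cD}(\cD,\cD)$ for the Drinfeld center. For $\cM\neq0$, the 2-functors $-\bx\cM$ and $\cM\bx-$ and the unit equivalences give faithful monoidal functors
\begin{equation}\label{eq:central}
\cZ(\cD)\longrightarrow\Fun_{\cD|\cC}(\cM,\cM)\longleftarrow\cZ(\cC).
\end{equation}
Conjugation by an equivalence is a pivotal functor in any pivotal 2-category. So the functors \eqref{eq:central} are pivotal in any pivotal tricategory of bimodule categories. A twisted pivotal structure on $\cD$ induces a pivotal structure on $\cZ(\cD)$, through the trace on the unit bimodule category.

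\begin{lemma}\label{lem:recover}
Let $\cM$ be an indecomposable exact $(\cD,\cC)$-bimodule category, and let $a$ be a pivotal structure on $\cX=\Fun_{\cD|\cC}(\cM,\cM)$. Then there are twisted pivotal structures on $\cD$ and $\cC$ and a trace on $\cM$ that induce $a$. The twisted pivotal structures are unique up to isomorphism.
\end{lemma}
\begin{proof}
For $F\in\cX$, the isomorphisms $\sigma_F\circ(a_FS_{\cM})\colon FS_{\cM}\to S_{\cM}F$ make $S_{\cM}$ an $\cX$-module autoequivalence of $\cM$. By (E3), the $\cX$-module endofunctors of $\cM$ form the category $\cD\boxtimes\cC^{\rev}$. Its invertible objects are external products of invertible objects. So there are invertible objects $\beta\in\cD$ and $\gamma\in\cC$ and an isomorphism of $\cX$-module functors
\[
\theta\colon\beta\act-\ract\gamma^{-1}\longrightarrow S_{\cM}.
\]

Since $\sigma_F$ and $a_F$ respect the bimodule constraints, the twisted constraints of $S_{\cM}$ are isomorphisms of $\cX$-module functors. Transported along $\theta$, they become natural isomorphisms in $\cD\boxtimes\cC^{\rev}$,
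\[
(\beta\otimes d)\boxtimes\gamma^{-1}\cong(d^{**}\otimes\beta)\boxtimes\gamma^{-1},\qquad
\beta\boxtimes(c\otimes\gamma^{-1})\cong\beta\boxtimes(\gamma^{-1}\otimes c^{**}).
\]
As $\beta$ and $\gamma$ are simple, these have the form $j_d\boxtimes1$ and $1\boxtimes j'_c$. The pentagon axioms for $S_{\cM}$ say that $j$ and $j'$ are multiplicative. So they define twisted pivotal structures $\beta_{\cD}=\beta$ and $\beta_{\cC}=\gamma$, for which $\theta$ is a trace. The statement that $\theta$ is an $\cX$-module transformation is exactly equation \eqref{eq:pivotal} for $a$.

Suppose that $(\tilde\beta,\tilde\gamma,\tilde\theta)$ also induces $a$. Then $\tilde\theta^{-1}\theta$ is an isomorphism of $\cX$-module functors, hence of the form $f\boxtimes g\colon\beta\boxtimes\gamma^{-1}\to\tilde\beta\boxtimes\tilde\gamma^{-1}$. It respects the twisted constraints, so $f$ and $g$ give isomorphisms of twisted pivotal structures.
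\end{proof}

Take $\cM=\cD$ in the lemma. The left functor in \eqref{eq:central} is then isomorphic to the identity, and it is pivotal by Theorem~\ref{thm:pivotal}. This recovers Shimizu's theorem \cite{ShPiv}:
\begin{equation}\label{eq:shimizu}
\parbox{0.85\textwidth}{Every pivotal structure on $\cZ(\cD)$ is induced by a twisted pivotal structure on $\cD$, which is unique up to isomorphism.}
\end{equation}

\begin{proposition}\label{prop:recognition}
Let $\cD$ and $\cC$ be twisted pivotal, and let $(\cM_i)$ be a family of exact bimodule categories. Let $a$ be a pivotal structure on the 2-category with objects $i$ and hom categories $\Fun_{\cD|\cC}(\cM_i,\cM_j)$. Then $a$ is induced by traces on the $\cM_i$ if and only if the functors \eqref{eq:central} are pivotal for every $i$.
\end{proposition}
\begin{proof}
Necessity follows from Theorem~\ref{thm:pivotal}. For sufficiency, note that $a$ is natural and so respects direct sums of functors. We may therefore replace each $\cM_i$ by its indecomposable summands.

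Lemma~\ref{lem:recover} gives twisted pivotal structures and a trace $\theta_i$ that induce $a$ on the endofunctors of $\cM_i$. The faithful functors \eqref{eq:central} are then pivotal both for these twisted pivotal structures and for the given ones. So the two choices induce the same pivotal structures on $\cZ(\cD)$ and $\cZ(\cC)$. By \eqref{eq:shimizu} they are isomorphic, and we may take $\theta_i$ to be a trace for the given ones.

Let $a'$ be the pivotal structure induced by the $\theta_i$, and put $\mu_F=(a'_F)^{-1}a_F$. This automorphism of $F$ is natural and compatible with composition. It is the identity whenever the source and target of $F$ agree.

Fix an index $0$, and choose a simple bimodule functor $G_i\colon\cM_0\to\cM_i$ for each $i$. One exists because the functors $\iota_n\iota_m^l$, formed over $\cD\boxtimes\cC^{\rev}$, are nonzero for $m,n\neq0$. Then $\mu_{G_i}$ is a scalar $t_i\neq0$. The functor $G_i^r$ is also simple and $G_i^rG_i\neq0$, so $\mu_{G_i^r}=t_i^{-1}$. For $F\colon\cM_i\to\cM_j$, the equation $\mu_{G_j^rFG_i}=\id$ now reads
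\[
G_j^r\,\mu_F\,G_i=(t_j/t_i)\,\id .
\]

By (E1), a nonzero module functor out of an indecomposable exact module category is exact and kills no nonzero object, so it is faithful. Thus composing with $G_j^r$ on the left is faithful. Composing with $G_i$ on the right is faithful too, as one sees by passing to adjoints. Hence $\mu_F=t_j/t_i$. By \eqref{eq:pivotal}, replacing each $\theta_i$ by $t_i\theta_i$ multiplies $a'_F$ by $t_j/t_i$. The rescaled traces therefore induce $a$.
\end{proof}

\begin{definition}\label{def:full}
A \emph{full tricategory of bimodule categories} is a tricategory $\cT$ whose objects are finite tensor categories and whose 1-morphisms are finite bimodule categories, both possibly with extra data. Its 2- and 3-morphisms are all right exact bimodule functors and all bimodule natural transformations. Its compositions, units and coherence cells become those of $\Bim$ when the extra data are forgotten.
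\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\cM\neq0$ be a 1-morphism of $\cT$, regarded as a module category over the tensor category $\cD\boxtimes\cC^{\rev}$. The right exact module endofunctors $\iota_m\iota_n^l$ have left adjoints, so they are exact. For $m\neq0$ the functor $\iota_m$ is exact and faithful. Hence every $\iota_n^l$ is exact, and $\cM$ is exact by Lemma~\ref{lem:criterion}.

For each object $\cC$ of $\cT$, the endofunctors of the unit 1-morphism give a pivotal structure on $\cZ(\cC)$. By \eqref{eq:shimizu}, it is induced by a twisted pivotal structure that is unique up to isomorphism. Fix one for each object. Since $\cT$ is pivotal, the functors \eqref{eq:central} are pivotal for all its 1-morphisms. Proposition~\ref{prop:recognition}, applied to each hom 2-category of $\cT$, provides the traces.

If $\cT$ has duals, the evaluations of every 1-morphism have adjoints. So all 1-morphisms are perfect.
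\end{proof}

\subsection{Compatibility with the duals of bimodule categories}

The assignment $\cM\mapsto\cM^{\#}=\Fun_{|\cC}(\cM,\cC)$, $F\mapsto-\circ F$, is a biequivalence that reverses the direction of functors. The definition of a pivotal tricategory with duals does not require it to be pivotal. That requirement is the counterpart of the spatiality condition of \cite{BMS}. It turns out to depend only on the objects.

\begin{theorem}\label{thm:ribbon}
Let $\cD$ and $\cC$ be twisted pivotal, and let $(\cM_i)$ be a nonempty family of nonzero perfect $(\cD,\cC)$-bimodule categories with traces. The duals $\cM_i^{\#}$ admit traces for which $(-)^{\#}$ is a pivotal 2-functor on this family if and only if the induced pivotal structures on $\cZ(\cD)$ and $\cZ(\cC)$ are ribbon.
\end{theorem}
\begin{proof}
Transport the pivotal structure along $(-)^{\#}$ to the family $(\cM_i^{\#})$. By Proposition~\ref{prop:recognition}, it is induced by traces if and only if the functors \eqref{eq:central} for the $\cM_i^{\#}$ are pivotal.

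The equivalences $(\cN\bx\cM_i)^{\#}\simeq\cM_i^{\#}\bx\cN^{\#}$ are natural in the $\cD$-bimodule category $\cN$. Taking $\cN=\cD$ gives a square
\[
\begin{array}{ccc}
\cZ(\cD)&\longrightarrow&\Fun_{\cD|\cC}(\cM_i,\cM_i)\\[2pt]
{\scriptstyle\#}\big\downarrow&&\big\downarrow{\scriptstyle\#}\\[2pt]
\cZ(\cD)&\longrightarrow&\Fun_{\cC|\cD}(\cM_i^{\#},\cM_i^{\#})
\end{array}
\]
that commutes up to monoidal isomorphism. The vertical arrows are equivalences that reverse the tensor product. The top and right arrows are pivotal, and the bottom arrow is faithful. So the bottom arrow is pivotal if and only if the left arrow is. The same holds for $\cZ(\cC)$.

We now compute the left arrow. The objects of $\cD^{\#}$ are the functors $x\otimes-$. Precomposition with $-\otimes z$ sends $x\otimes-$ to $x\otimes-\otimes z$, which the half-braiding of $z$ identifies with $(x\otimes z)\otimes-$. Doing this for $z$ and $w$ in turn, rather than for $z\otimes w$ at once, moves $w$ past $z$. So the left arrow is the identity functor, with the braiding $c$ as its monoidal structure.

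Let $e\colon z^*\otimes z\to\unit$ and $e'\colon z\otimes z^*\to\unit$ be the two evaluations given by the pivotal structure. The associated twist $v$ is defined by $e'=e\circ c_{z,z^*}\circ(v_z\otimes1)$. The left arrow sends the two evaluations to
\[
e\circ c_{z,z^*}=e'\circ\bigl(1\otimes(v_z^{*})^{-1}\bigr),\qquad
e'\circ c_{z^*,z}=e\circ\bigl(v_{z^*}^{-1}\otimes1\bigr).
\]
It is pivotal if and only if the two resulting automorphisms of $z^*$ agree, that is, $v_{z^*}=v_z^*$. This is the ribbon condition.
\end{proof}

\begin{remark}
The ribbon structures on $\cZ(\cC)$ are classified in \cite{ShRib}. Theorem~\ref{thm:main} shows that $\cC$ occurs as an object of a full pivotal tricategory of bimodule categories exactly when $\cZ(\cC)$ admits a pivotal structure. We do not decide whether this holds for every fusion category. It would follow from the pivotality conjecture of \cite{ENO}.
\end{remark}

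\end{document}
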